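\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Fp}{\mathbf{F}}
\newcommand{\Ee}{\mathbf{E}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lt}{\mathfrak{t}}
\newcommand{\Lk}{\mathfrak{k}}
\newcommand{\Lz}{\mathfrak{z}}
\newcommand{\pl}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fr}{Fr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A $W(\Ee_8)$-polynomial with one ramified prime]{An explicit integral
polynomial with Galois group $W(\Ee_8)$ and a single ramified prime}
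\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From a sum of ten root vectors in the Lie algebra of type $\Ee_8$, we obtain a
monic integral polynomial of degree $240$ whose splitting field has Galois
group $W(\Ee_8)$ and is ramified at only one prime number, namely
$3^{12}5^{10}-2^{14}7^7$. The proof needs no computer. The polynomial belongs
to an explicit family whose ramification we determine, and we also find
infinitely many $W(\Ee_8)$-extensions of $\Qq$ ramified at exactly two primes.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to realize the Weyl group $W(\Ee_8)$ as a Galois group over $\Qq$, by
an explicit polynomial, with as few ramified primes as possible. (A prime always
means a finite prime.) Jouve, Kowalski and Zywina~\cite{jkz} obtained a
polynomial of degree $240$ with this Galois group from a product of sixteen
generators of $\Ee_8(\Zz)$. Their proof is a machine computation, and their
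field is ramified at the two primes $1103$ and $202992518210175167$. By
Minkowski's theorem at least one prime has to ramify. We show that one is
enough.

Let $\Lg$ be the Chevalley Lie algebra of type $\Ee_8$ over $\Zz$, with root
vectors $e_\alpha$. Number the simple roots $\alpha_1,\dots,\alpha_8$ as
in~\cite{bourbaki}, put $e_i=e_{\alpha_i}$, and consider the roots
\[
\varphi=\alpha_3+\alpha_4+\dots+\alpha_8,\qquad
\gamma=\alpha_1+2\alpha_2+2\alpha_3+3\alpha_4+2\alpha_5+2\alpha_6+\alpha_7+\alpha_8 .
\]

\begin{theorem}\label{th-1}
Let $X=e_1+\dots+e_8+e_{-\varphi}+e_{-\gamma}$, and let
\[
P(T)=T^{-8}\det(T-\ad X)\in\Zz[T].
\]
Then $P$ is irreducible of degree $240$, and its splitting field has Galois
group $W(\Ee_8)$. The only prime which ramifies in this field is
\[
p=3^{12}5^{10}-2^{14}7^{7}=5176360587113,
\]
and the field $\Qq[T]/(P)$ has discriminant $p^{57}$.
\end{theorem}

We will see that $P$ is the same for all choices of signs of the ten root
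vectors. The discriminant $p^{57}$ is about $5\cdot 10^{724}$, against
$9\cdot10^{1159}$ for the field of degree $240$ in~\cite{jkz}.

The example is the first member of a family. Let $\theta$ be the highest root,
let $e_0=\pm e_{-\theta}$ with the sign fixed by~\eqref{eq-e0} below, and put
\[
X(m,b,n)=e_1+\dots+e_8+me_{-\varphi}+be_{-\gamma}+ne_0,\qquad c=b^2+4n .
\]

\begin{theorem}\label{th-2}
Let $m,b,n$ be integers with $\gcd(m,30)=\gcd(c,210m)=1$. Let $d$ be the
squarefree part, with its sign, of
\[
c\,(3^{12}5^{10}c^7-2^{14}7^7m^{30}).
\]
Then $T^{-8}\det(T-\ad X(m,b,n))$ is irreducible and defines a field of
discriminant $d^{57}$. Its splitting field has Galois group $W(\Ee_8)$ over
$\Qq$, and is unramified over $\Qq(\sqrt d)$ at every prime.
\end{theorem}

\begin{theorem}\label{th-3}
The elements $X(m,1,n)$ with $m,n\in\Zz$ give infinitely many linearly disjoint
$W(\Ee_8)$-extensions of $\Qq$, each ramified at exactly two primes.
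\end{theorem}

Nothing is lost by working in the Lie algebra rather than in the group: we show
in Appendix~A that each of these fields is also the splitting field of
$\det(T-\Ad g)$ for some $g\in\Ee_8(\Zz)$.

Several other constructions of $W(\Ee_8)$-extensions are known. Shioda's theory
of Mordell--Weil lattices~\cite{shioda} accounts for all of them, and explicit
examples were derived from elliptic or del Pezzo surfaces by V\'arilly-Alvarado
and Zywina~\cite{vz}, Shioda~\cite{shioda2}, and Kumar and Shioda~\cite{ks}.
Random elements of arithmetic groups are treated in~\cite{jkz2}, and
Oller~\cite{oller} found the density of squarefree values of the discriminant of
type $\Ee_8$. For the general problem of minimal ramification, see Boston and
Markin~\cite{bm}, and Bary-Soroker and Schlank~\cite{bss}, who combine
specialization with sieves. To our knowledge, neither an example with one
ramified prime nor an infinite family with two was available for $W(\Ee_8)$.

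The model for our construction is the trinomial $T^r-T-1$. Its companion matrix
is the sum of the simple root vectors of $\mathfrak{sl}_r$ and of two negative
root vectors, and its discriminant has two coprime terms. It follows that
inertia groups are generated by transpositions, and Minkowski's theorem then
gives the Galois group; this argument is taken from Osada~\cite{osada}. For
$\Ee_8$ the main task is to compute the discriminant exactly without expanding a
determinant of size $248$, which we do in Proposition~\ref{pr-disc}.

\begin{remark}
Two natural strengthenings are \emph{not} proved here. First, our fields are not
totally real, whereas that of~\cite{jkz} is. Thus Theorem~\ref{th-1} solves the
minimal ramification problem for $W(\Ee_8)$ in the form which counts prime
numbers, but not in the form of~\cite{bm}, which also counts the infinite place.
Second, Theorem~\ref{th-2} with $c=1$ would give infinitely many fields with one
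ramified prime under Bunyakovsky's conjecture, but we cannot show this
unconditionally.
\end{remark}

\textbf{Notation.} We write $R$ for the root system, $\Lambda$ for the root
lattice, $W=W(\Ee_8)$, and $\Lt\subset\Lg$ for the split Cartan subalgebra. The
primes dividing $|W|$ are $2,3,5,7$. The invariant form $(\cdot,\cdot)$ on $\Lg$
is normalized by $(e_\alpha,e_{-\alpha})=1$; it is unimodular on $\Lt(\Zz)$. The
antilinear anti-involution of $\Lg(\Cc)$ with $e_\alpha^*=e_{-\alpha}$ is
denoted by $*$; the Hermitian form $(u,v^*)$ is positive definite. We put
$\alpha_0=-\theta$, $f_i=e_i^*$ and $h_i=[e_i,f_i]$ for $0\le i\le 8$, and
\[
E=e_1+\dots+e_8,\qquad A=3^{12}5^{10},\qquad B=2^{14}7^7 .
\]
The invariant polynomials on $\Lg(\Cc)$ are generated by homogeneous polynomials
$I_j$ of degrees $j=2,8,12,14,18,20,24,30$. We write $X\sim X'$ if they all
agree on $X$ and $X'$.

\section{A priori bounds on ramification}

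For $X\in\Lg(\Cc)$, choose $x\in\Lt(\Cc)$ with $X\sim x$, and put
\[
P_X(T)=T^{-8}\det(T-\ad X)=\prod_{\alpha\in R}(T-\alpha(x)),\qquad
\Delta(X)=P_X(0)=\prod_{\alpha>0}\alpha(x)^2 .
\]
Suppose that $X\in\Lg(\Zz)$ and $\Delta(X)\neq0$, and let $K$ be the splitting
field of $P_X$. Then $x\in\Lt(O_K)$ has trivial stabilizer in $W$, and its
Galois conjugates have the same invariants as $x$, so they lie in $Wx$. Hence
there is an injective homomorphism $\rho\colon\Gal(K/\Qq)\to W$ with
\[
\sigma(\lambda(x))=(\rho(\sigma)\lambda)(x)\qquad(\lambda\in\Lambda).
\]
The kernel of $\det\circ\rho$ has fixed field $\Qq(\sqrt{\Delta(X)})$. If $\rho$
is onto, the map $\lambda\mapsto\lambda(x)$ is injective, because
$\Lambda\otimes\Qq$ is an irreducible $W$-module. In that case $P_X$ is
irreducible, since $W$ is transitive on $R$.

\begin{proposition}\label{pr-ram}
Let $X\in\Lg(\Zz)$ with $\Delta(X)\ne0$, and let $\ell$ be a prime.
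\par
\emph{(1)} If $\ell\nmid\Delta(X)$, then $\ell$ is unramified in $K$.
\par
\emph{(2)} Assume that $\ell>7$, and that $\ell^2\nmid\Delta(X')$ for some
$X'\in X+\ell\Lg(\Zz)$. Then an inertia group at $\ell$ is generated by a
reflection if $v_\ell(\Delta(X))$ is odd, and is trivial otherwise.
\end{proposition}

\begin{proof}
(1) Over an algebraically closed field of any characteristic, an element of
$\Lg$ with $\Delta\ne0$ is conjugate to an element of $\Lt$. Indeed,
by~\cite[14.25]{borel} it is conjugate to some
$y+\sum_{\alpha>0}u_\alpha e_\alpha$ with $y\in\Lt$. All $\alpha(y)$ are
non-zero, so the $u_\alpha$ can be removed, in order of increasing height, by
conjugating with root subgroups.

The morphism $\Ee_8\times\Lt\to\Lg$, $(g,y)\mapsto\Ad(g)y$, has surjective
differential wherever $\Delta(y)\neq0$, so it is smooth there. By Hensel's
lemma, $X=\Ad(g)y$ with $g$ and $y$ defined over the integers of an unramified
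extension of $\Qq_\ell$. This extension contains the zeros $\alpha(y)$ of $P_X$.

(2) Let $\pl$ be a prime of $K$ above $\ell$, let $\bar x$ be the reduction of
$x$ modulo $\pl$, and let $W'$ be its stabilizer in $W$. The inertia group is
contained in $W'$. As $\ell\nmid|W|$, averaging shows that
$\bar x\in\Lt(\Zz)^{W'}\otimes O_K/\pl$. So $W'$ is the pointwise stabilizer of
$\Lt(\Rr)^{W'}$, and is therefore generated by reflections. Its root system is
$R'=\{\alpha\in R:\alpha(\bar x)=0\}$. The number $\nu=|R'|$ is the multiplicity
of $0$ as a zero of $P_X$ modulo $\ell$, and depends only on $X$ modulo $\ell$.

We claim that $\nu>2$ implies $\ell^2\mid\Delta(X)$. Since $|W'|$ is invertible
in $\Zz_{(\ell)}$, the $W'$-invariants in the symmetric algebra of
$\Zz_{(\ell)}R'$ are generated by homogeneous elements whose degrees are the
fundamental degrees of $W'$. If $\nu>2$, then $R'$ has rank at least $2$, and
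these degrees are smaller than $\nu$. Thus $\prod_{\alpha\in R'}\alpha$ is a
polynomial in the generators without constant or linear term. The value at $x$
of a generator vanishes modulo $\pl$ and is fixed by inertia, so it is divisible
by $\ell$ in the local ring at $\pl$. This proves the claim.

Applying the claim to $X'$, we get $\nu\le2$. So inertia is trivial or generated
by a reflection, and the second case occurs exactly when $\ell$ ramifies in
$\Qq(\sqrt{\Delta(X)})$.
\end{proof}

In~\cite{jkz}, the square of a Coxeter element is used together with a machine
inspection of the maximal subgroups of $W$. When a reflection is available, a
short argument suffices.

\begin{lemma}\label{lm-group}
Let $H\subset W$ be a subgroup containing a reflection, and an element $w$ with
an eigenvalue of order $15$. Then $H=W$.
\end{lemma}

\begin{proof}
The characteristic polynomial of $w$ is the cyclotomic polynomial $\Phi_{15}$,
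so $w$ has order $15$ and is irreducible on $\Lambda\otimes\Qq$. The roots whose
reflections lie in $H$ form a non-empty $w$-stable root system $R'$. It must
have rank $8$, and $w$ permutes its irreducible components transitively. Their
number divides both $15$ and $8$, so $R'$ is of type $A_8$, $D_8$ or $E_8$. The
automorphism groups of the first two are $\{\pm1\}\times\mathfrak S_9$ and
$\{\pm1\}^8\rtimes\mathfrak S_8$, where no eigenvalue has order $15$. Hence
$R'=R$.
\end{proof}

\section{Construction of the example}

The roots $\varphi$, $\gamma$, $\theta$ have heights $6$, $14$, $29$. Hence,
over any field and for $\tau\ne0$, the elements
\begin{equation}\label{eq-weights}
\tau X(m,b,n)\quad\text{and}\quad X(\tau^7m,\tau^{15}b,\tau^{30}n)
\end{equation}
are conjugate under the maximal torus. So an invariant of degree $j$, evaluated
at $X(m,b,n)$, is homogeneous of weight $j$ when $m,b,n$ have weights $7,15,30$.
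It follows that $I_{14}$ is a constant times $m^2$, that $I_{30}$ does not
involve $m$, and that the other six $I_j$ vanish.

We now fix the sign of $e_0$. The root $\beta=\gamma-\alpha_2$ has inner product
$-1$ with each of the mutually orthogonal roots $\alpha_2,\alpha_5,\alpha_7$.
For distinct $i,j\in\{2,5,7\}$, put
\[
F=e_{-\beta},\qquad F_i=[f_i,F],\qquad F_{ij}=F_{ji}=[f_i,F_j].
\]
Then $F_2=\pm e_{-\gamma}$. As $\gamma+(\beta+\alpha_5+\alpha_7)=\theta$, we can
define
\begin{equation}\label{eq-e0}
e_0=[F_2,F_{57}],
\end{equation}
which does not depend on the sign of $F$.

\begin{proposition}\label{pr-disc}
We have $\Delta(X(m,b,n))=c\,(Ac^7-Bm^{30})$, where $c=b^2+4n$.
\end{proposition}

The proof occupies the next four lemmas.

\begin{lemma}\label{lm-square}
We have $X(m,b,n)\sim X(m,0,c/4)$.
\end{lemma}

\begin{proof}
Only $I_{30}$ has to be compared, so we may take $m=0$. As $c$ is even in $b$,
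we may also assume that $e_{-\gamma}=F_2$. The simple roots having positive
inner product with $\beta+\alpha_i+\alpha_j$ are $\alpha_i$ and $\alpha_j$,
together with $\alpha_8$ when $\{i,j\}=\{2,5\}$. So
\[
[E,F_{25}]=F_2+F_5+[e_8,F_{25}],\qquad [E,F_{27}]=F_2+F_7,\qquad
[E,F_{57}]=F_5+F_7 .
\]
Let $F'=[f_4,[e_8,F_{25}]]$. Its weight is the opposite of the root with
coefficients $(1,2,2,4,3,2,1,0)$, which has positive inner product with no
simple root except $\alpha_4$. Thus $[E,F']=[e_8,F_{25}]$, and
\[
Z=\tfrac12(F_{25}+F_{27}-F_{57}-F')
\]
satisfies $[E,Z]=F_2$. Now $Z$ has height $-15$, and $-\theta$ is the only root
of height $\le-29$. Therefore $[Z,F_2]=-\frac12[F_{57},F_2]=\frac12e_0$ and
$[Z,e_0]=0$, which gives
\[
\exp(b\ad Z)(E+bF_2+ne_0)=E+\tfrac{b^2}{2}[Z,F_2]+ne_0=E+\tfrac c4e_0.\qedhere
\]
\end{proof}

Hence $P_{X(m,b,n)}$ depends only on $m^2$ and $c$; in particular the signs of
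$e_{-\varphi}$ and $e_{-\gamma}$ are irrelevant. The same then holds in
Theorem~\ref{th-1} for the signs of $e_1,\dots,e_8$, which can be changed by
conjugating with the torus. There are only two monomials of weight $240$ in
$m^2$ and $c$, so
\[
\Delta(X(m,b,n))=A'c^8-B'm^{30}c
\]
for some constants $A'$ and $B'$. We find $A'$ from Kostant's cyclic
element~\cite{kostant}. The operator $M$ below is the mass matrix of affine Toda
theory (see Freeman~\cite{freeman}).

\begin{lemma}
We have $A'=A$.
\end{lemma}

\begin{proof}
Let $(n_0,\dots,n_8)=(1,2,3,4,6,5,4,3,2)$, so that $\sum n_i\alpha_i=0$, and put
$C=\sum_{i=0}^8\sqrt{n_i}\,e_i$. Then $[C,C^*]=\sum n_ih_i=0$. So $\ad C$ is a
normal operator, and the eigenvalues of $M=\ad C^*\ad C$ are the squared
absolute values of those of $\ad C$.

Grade $\Lg(\Cc)$ by the height modulo $30$; the piece of degree $0$ is
$\Lt(\Cc)$. The operator $M$ preserves the grading. The operator $\ad C$ has
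degree $1$, commutes with $M$, and is invertible on the eigenspaces of $M$ with
non-zero eigenvalue. Hence the non-zero spectrum of $M$ consists of $30$ copies
of its non-zero spectrum on $\Lt$. For $h\in\Lt$ we have
$Mh=\sum n_i\alpha_i(h)h_i$. The $\alpha_i$ with $i\ne j$ span a sublattice of
index $n_j$ in $\Lambda$, so the Cauchy--Binet formula gives
\[
\det(M|\Lt)=\sum_jn_j^2\prod_{i\neq j}n_i=30\prod_in_i=2^83^45^2 .
\]
It follows that $|\Delta(C)|=(2^83^45^2)^{15}$.

Under the torus, $C$ is conjugate to $E+te_0$, where
$t^2=\prod n_i^{n_i}=2^{26}3^{12}5^5$. Thus
\[
|A'|=\frac{|\Delta(C)|}{(4t)^8}
=\frac{2^{120}3^{60}5^{30}}{2^{120}3^{48}5^{20}}=A .
\]
Finally, $A'=\Delta(X(0,1,0))$ is an odd integer, so $\Qq(\sqrt{A'})$ is
unramified at $2$ by Proposition~\ref{pr-ram}\,(1). As $A$ is a square, this
excludes $A'=-A$.
\end{proof}

To find $B'$ we use a subalgebra of type $D_8$. In the coordinates
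of~\cite{bourbaki}, we have $\alpha_i=\eps_{i-1}-\eps_{i-2}$ for $3\le i\le8$,
and $\Lg(\Cc)=\Lk\oplus S$. Here $\Lk\simeq\mathfrak{so}_{16}$ has root system
$R_0=\{\pm\eps_i\pm\eps_j\}$, and $S$ is the half-spin module, with weights
$\frac12(\pm1,\dots,\pm1)$ having an even number of minus signs. We take
$\alpha_0,\alpha_2,\dots,\alpha_8$ as simple roots of $\Lk$. The lowest root is
then $\eta=\eps_8-\eps_7$, and $e_1$ is a lowest weight vector of $S$. Put
\[
E'=e_0+e_2+\dots+e_8,\qquad
z=(\zeta,\zeta^2,\dots,\zeta^7,0)\in\Lt(\Cc),\qquad \zeta=e^{2\pi i/7}.
\]

Contracting $e_1$ and $e_2$ to zero with the torus shows that
$X(1,0,0)\sim e_3+\dots+e_8+e_{-\varphi}$. The latter is a matrix in
$\mathfrak{sl}_7$ with characteristic polynomial $T^7\pm1$. As $-1\in W$, we get
\begin{equation}\label{eq-z}
X(1,0,0)\sim z .
\end{equation}
The only roots vanishing at $z$ are $\pm\mu$, where $\mu=\frac12(1,\dots,1)$; in
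particular $z$ is regular in $\Lk$. Among the basic invariants of $\Lk$, only
the one of top degree $14$ is non-zero at $z$. The same holds for the cyclic
elements $E'+ue_\eta$, $u\neq0$, where this invariant is proportional to $u$
(see~\cite{kostant}). So we can fix $u$ such that
\[
Y=E'+ue_\eta
\]
is conjugate to $z$ under the connected group with Lie algebra $\Lk$.

\begin{lemma}\label{lm-spin}
For every polynomial $f$, we have
\[
(f(\ad Y)e_1,e_1)=\sum_{\lambda}f(\lambda(z))
\prod_{\alpha\in R_0,\ (\alpha,\lambda)=1}\alpha(z)^{-1},
\]
where $\lambda$ runs over the weights of $S$.
\end{lemma}

\begin{proof}
Let $\mathfrak b^-$ be the negative Borel subalgebra of $\Lk$. By a theorem of
Kostant~\cite[Th.~1.2]{kostant2}, two elements of $E'+\mathfrak b^-$ with the
same invariants in $\Lk$ are conjugate under the negative unipotent subgroup.
That subgroup fixes $e_1$, so we may replace $Y$ by $E'+z$.

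The module $S$ is minuscule. So it has a weight basis $(v_\lambda)$, with
$v_{\alpha_1}=e_1$, such that $[e_i,v_\lambda]=v_{\lambda+\alpha_i}$ for
$i\in\{0,2,\dots,8\}$ (read as $0$ if $\lambda+\alpha_i$ is not a weight). Then
\[
\ad(E'+z)v_\lambda=\lambda(z)v_\lambda+\sum_{i\ne1}v_{\lambda+\alpha_i}.
\]
This is the equivariant Chevalley formula~\cite{kk}, specialized at $z$, for
multiplication by the hyperplane class $H$ on the Schubert basis of the spinor
variety of dimension $28$. The class $1$ corresponds to $v_{\alpha_1}$, and
integration extracts the coefficient of the highest vector $v_{-\alpha_1}$. The
fixed points are indexed by the weights $\lambda$; there $H$ restricts to
$\lambda$, and the tangent weights are the $28$ roots $\alpha\in R_0$ with
$(\alpha,\lambda)=1$. The localization formula~\cite{ab} therefore says that
$\int f(H)$ is the right-hand side of the lemma. (Nakada's hook
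formula~\cite{nakada} is a combinatorial counterpart of this computation.)

The left-hand side is $\kappa\int f(H)$, where
$\kappa=(v_{-\alpha_1},v_{\alpha_1})$, so it remains to see that $\kappa=1$. By
invariance of the form, $(v_{-\lambda},v_\lambda)$ changes sign when a simple
root of $\Lk$ is added to $\lambda$. The weight
$\delta=\beta+\alpha_5+\alpha_7$ is $14$ steps above $\alpha_1$, and
$-\delta=\gamma+\alpha_0$. Hence
\[
\kappa=(v_{-\delta},v_\delta)=([e_0,v_\gamma],v_\delta)
=(e_0,[v_\gamma,v_\delta]).
\]
We may choose the sign of $F$ so that $v_\beta^*=F$. From
$v_\gamma=[e_2,v_\beta]$ and $v_\delta=[e_5,[e_7,v_\beta]]$ we get
$v_\gamma^*=-F_2$ and $v_\delta^*=F_{57}$. So
$[v_\gamma,v_\delta]^*=[F_2,F_{57}]=e_0$, and $\kappa=(e_0,e_0^*)=1$.
\end{proof}

\begin{lemma}
We have $B'=B$.
\end{lemma}

\begin{proof}
The cocharacter equal to $1$ on $\alpha_2,\dots,\alpha_8$ and to $-14$ on
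$\alpha_1$ is equal to $1$ on $\alpha_0$ and to $-13$ on $\eta$. As
in~\eqref{eq-weights}, it follows that $I_j(E'+ue_\eta+se_1)$ has weight $j$
when $u$ and $s$ have weights $14$ and $15$. So only $I_{14}$ and $I_{30}$ can
be non-zero at $Y+se_1$, and
\[
I_{14}(Y+se_1)=I_{14}(z),\qquad
I_{30}(Y+se_1)=I_{30}(E'+se_1)=I_{30}(E+s^2e_0),
\]
the last step being a conjugation by the torus. With~\eqref{eq-z}, this gives
$Y+se_1\sim X(1,0,s^2)$, whence
\begin{equation}\label{eq-first}
\Delta(Y+se_1)=-4B's^2+O(s^3).
\end{equation}

We compute the same quantity by perturbation. The operator $\ad Y$ is
semisimple, with kernel $\Lz$ of dimension $10$. Let $\Pi$ be the projection
onto $\Lz$ along the image; it is a polynomial in $\ad Y$, and is self-adjoint
for the invariant form. The vector $\Pi e_1\in\Lz\cap S$ is conjugate to a
combination $ae_\mu+a'e_{-\mu}$. So $\ad(\Pi e_1)$, which agrees with
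$\Pi\ad e_1$ on $\Lz$, has characteristic polynomial $\tau^8(\tau^2-4aa')$ on
$\Lz$, and $2aa'=(\Pi e_1,e_1)$. Writing $D=\prod_{\alpha\ne\pm\mu}\alpha(z)$
and expanding by blocks, we obtain
\[
\det(s\tau-\ad(Y+se_1))=s^{10}D\,\tau^8\big(\tau^2-2(\Pi e_1,e_1)\big)+O(s^{11}).
\]
The coefficient of $\tau^8$ on the left is $s^8\Delta(Y+se_1)$. Comparison
with~\eqref{eq-first} gives
\[
B'=\tfrac12D\,(\Pi e_1,e_1).
\]

Since doubling is an even permutation of $\Zz/7\Zz$, we have
\[
\prod_{i\le7}z_i=1,\qquad
\prod_{i<j\le7}(z_i+z_j)=\prod_{i<j\le 7}\frac{z_i^2-z_j^2}{z_i-z_j}=1 .
\]
Apply Lemma~\ref{lm-spin} to $\Pi$. Only $\lambda=\pm\mu$ contribute, and each
gives $\prod_{i<j\le8}(z_i+z_j)^{-1}=1$. So $(\Pi e_1,e_1)=2$ and $B'=D$.

It remains to evaluate $D$; all indices now lie in $\{1,\dots,7\}$. The $42$
factors $z_i-z_j$ have product $7^7$. The other factors form $98$ pairs of
opposite numbers: each $\pm z_i$ three times, each $\pm(z_i+z_j)$ twice, and
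each $\pm(z_i+z_j+z_k)$ once. Thus
\[
D=7^7\prod_{i<j<k}(z_i+z_j+z_k)^2 .
\]
Of the $35$ triples, $21$ are arithmetic progressions modulo $7$. They give
cyclotomic units, whose product is rational, hence $\pm1$. The other $14$ are
the translates of $\{1,2,4\}$ and $\{3,5,6\}$. They give the numbers
$\zeta^i(-1\pm\sqrt{-7})/2$, with product $2^7$. Therefore $D=2^{14}7^7$.
\end{proof}

This completes the proof of Proposition~\ref{pr-disc}.

\begin{remark}
The choice of the weights $14$ and $15$ for $m^2$ and $b$ was suggested by the
elliptic surface $y^2+by=x^3-m^2tx+t^5+n$, which belongs to Shioda's family of
type $\Ee_8$, and by the hypergeometric equations with finite monodromy of
Beukers and Heckman~\cite{bh}. A short computation of critical values shows that
this affine surface is singular exactly when $c(Ac^7-Bm^{30})=0$, in agreement
with Proposition~\ref{pr-disc}. We make no use of the surface in the proofs.
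\end{remark}

The weights also determine enough of the Frobenius at $2$.

\begin{proposition}\label{pr-frob}
Let $m,b,n$ be integers with $m$ and $b$ odd. Then, for $X=X(m,b,n)$, the image
of $\rho$ contains an element with an eigenvalue of order $15$.
\end{proposition}

\begin{proof}
First regard $m,b,n$ as indeterminates over $\Fp_2$, and let $k$ be an algebraic
closure of $\Fp_2(m,b,n)$. Since $\Delta(X)=b^{16}\ne0$ in $k$, the element $X$
is conjugate to some $x\in\Lt(k)$, as in the proof of
Proposition~\ref{pr-ram}\,(1). Let $X_i$ and $x_i$ be obtained from $X$ and $x$
by applying $i$ times the $2$-operation of the restricted Lie algebra $\Lg(k)$.
This operation commutes with conjugation, and on $\Lt(k)=\Lt(\Fp_2)\otimes k$ it
squares the coordinates.

The polynomial $(X,X_i)\in\Fp_2[m,b,n]$ has weight $1+2^i$. There is no monomial
of weight $2,3,5,9$ or $17$, so $(x_i,x_j)=(x,x_{j-i})^{2^i}=0$ for
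$0\le i\le j\le4$. The form is non-degenerate on $\Lt(k)$, hence
$x_0,\dots,x_4$ are linearly dependent. Let
\[
x_r=c_0x_0+\dots+c_{r-1}x_{r-1},\qquad 1\le r\le4,
\]
be the first relation. It also holds among the $X_i$, so $c_i\in\Fp_2(m,b,n)$,
and by uniqueness and~\eqref{eq-weights}, $c_i$ is homogeneous of weight
$2^r-2^i$.

The span of $x_0,\dots,x_{r-1}$ is the smallest subspace defined over $\Fp_2$
which contains $x$. So the group $\{\lambda(x):\lambda\in\Lambda\}$ has $2^r$
elements, and it is the set of zeros of
\[
L(T)=T^{2^r}+c_{r-1}T^{2^{r-1}}+\dots+c_0T .
\]
Thus $c_0\neq0$. Moreover the $c_i$ are polynomials, because the $\lambda(x)$
are integral over $\Fp_2[m,b,n]$. The weights leave three possibilities for $L$:
\[
T^8+mT,\qquad T^{16}+bT,\qquad T^{16}+m^2T^2+bT .
\]
The first would give $\Delta(X)^7=m^{240}$, which is false. The second would
give $\alpha(x)^{15}=b$ for all roots, hence $P_{X(1,0,0)}\equiv T^{240}$ modulo
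$2$; but $P_{X(1,0,0)}(1)=0$ by~\eqref{eq-z}. So the third holds, and $P_X$
divides a power of $T^{16}+m^2T^2+bT$ in $\Fp_2[m,b,n,T]$.

Now specialize to integers with $m,b$ odd. Let $\pl$ be a prime of $K$ above
$2$, and let $w\in W$ be a Frobenius element at $\pl$. The map
$\lambda\mapsto\lambda(x)\bmod\pl$ is non-zero, since $\Delta(X)$ is odd. It
carries $w$ to the squaring map $\Fr$, and its image is killed by $\Fr^4+\Fr+1$.
The polynomial $T^4+T+1$ is irreducible over $\Fp_2$, so it divides the
characteristic polynomial of $w$ modulo $2$. Its zeros have order $15$. The
characteristic polynomial, a product of cyclotomic polynomials of total degree
$8$, is therefore $\Phi_{15}$ or $\Phi_{30}$, and $w^2$ is the required element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-2}]
By the hypotheses, $m$ and $b$ are odd and $\Delta=c(Ac^7-Bm^{30})$ is prime to
$210$. Let $\ell$ be a prime dividing $\Delta$; then $\ell>7$ and $\ell\nmid m$.
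The derivative $\partial\Delta/\partial c$ is congruent modulo $\ell$ to
$-Bm^{30}$ if $\ell\mid c$, and to $7Ac^7$ otherwise, so it is prime to $\ell$.
Hence $\ell^2$ cannot divide both $\Delta(X(m,b,n))$ and
$\Delta(X(m,b,n+\ell))$. By Proposition~\ref{pr-ram}, the ramified primes are
the divisors of $d$, and their inertia groups are generated by reflections. In
particular $K/\Qq(\sqrt d)$ is unramified at every prime.

Proposition~\ref{pr-frob} shows that $K\ne\Qq$, so some prime ramifies by
Minkowski's theorem. Then Lemma~\ref{lm-group} shows that $\rho$ is onto, and
$P_X$ is irreducible.

A reflection fixes $126$ roots, so it acts on $R$ as a product of $57$
transpositions. The ramification being tame, each prime dividing $d$ has
exponent $57$ in the discriminant of $\Qq[T]/(P_X)$. The sign of this
discriminant is the signature of complex conjugation on $R$. As $57$ is odd,
this is its determinant on $\Lambda$, which is the sign of $\Delta$.
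\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1}]
Take $m=b=1$ and $n=0$ in Theorem~\ref{th-2}. Then $\Delta=A-B=p$, which is
shown to be prime in Appendix~B.
\end{proof}

\section{Infinitely many extensions}

If we let $c$ and $m$ share a prime factor, the discriminant becomes essentially
linear in that prime. This leads to a Goldbach problem along the values of a
polynomial, of the kind studied by Perelli~\cite{perelli}. We include a proof of
the version that we need.

\begin{lemma}\label{lm-primes}
For every large $N$, there are a prime $q\equiv1\pmod 4$ with $N<q\le2N$ and an
odd integer $t$ such that $\ell=Aq-Bt^{30}$ is a prime greater than $2N$.
\end{lemma}

\begin{proof}
We use the circle method~\cite{vaughan}. Let $f(y)=B(30y+1)^{30}$, define $H>0$
by $f(H)=N$, and put $L=\log N$ and $e(\xi)=e^{2\pi i\xi}$. With $q$ and $\ell$
running over primes, let
\[
U(\xi)=\sum_{\substack{N<q\le2N\\ q\equiv1\ (4)}}e(Aq\xi)\log q,\quad
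V(\xi)=\sum_{\ell\le2AN}e(-\ell\xi)\log\ell,\quad
G(\xi)=\sum_{1\le y\le H}e(-f(y)\xi).
\]
The integral $\int_0^1UVG$ is a weighted count of solutions of $\ell=Aq-f(y)$,
and all these solutions have $\ell>(A-1)N$. We show that it is positive.

By Weyl's inequality in the form of~\cite[\S4]{gt}, if $|G(\xi)|\ge HL^{-2}$,
then $|\xi-a/k|\le L^C/N$ for some fraction $a/k$ with $k\le L^C$, where $C>0$
is a constant. Take these intervals as major arcs. By the Cauchy--Schwarz
inequality and Parseval's identity, the minor arcs contribute at most
$HL^{-2}\|U\|_2\|V\|_2\ll NH/L$.

On the major arcs, the Siegel--Walfisz theorem gives, in the usual way, the
product of a truncated singular series and a truncated singular integral, up to
$o(NH)$. The complete singular integral is $NH/2$, and its tail is
$O(NHL^{-C})$. In the singular series, $V$ contributes the factor
$\mu(k)/\phi(k)$, where $\mu$ and $\phi$ are now the functions of M\"obius and
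Euler. The factor from $U$ is $O(1/\phi(k))$, and that from $G$ is
$O(k^{-1/30+\eps})$ by Hua's bound for complete sums. So the $k$-th term is
$O(k^{-1-1/30+2\eps})$, and the series converges absolutely to an Euler product
$\mathfrak S$.

The factor of $\mathfrak S$ at a prime $k$ is $k/(k-1)$ times the proportion of
pairs $(q,y)\in\Fp_k^\times\times\Fp_k$ with $Aq\ne f(y)$. For $k=2,3,5$ this
proportion is $1$, since $k$ divides exactly one of $Aq$ and $f(y)$. For
$k\ge7$, each $y$ excludes at most one $q$. Hence $\mathfrak S>0$, and
$\int_0^1UVG=(\mathfrak S/2+o(1))NH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-3}]
Take $q,t,\ell$ as in Lemma~\ref{lm-primes}, and put $m=q^3t$, $b=1$ and
$n=(q^{13}-1)/4$. Then $c=q^{13}$, and Proposition~\ref{pr-disc} gives
\[
\Delta=q^{13}(Aq^{91}-Bq^{90}t^{30})=q^{103}\ell .
\]
By Proposition~\ref{pr-ram}, the field $K$ is unramified outside $q$ and $\ell$,
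and inertia at $\ell$ is generated by a reflection. The prime $q$ ramifies in
$\Qq(\sqrt\Delta)\subset K$. Proposition~\ref{pr-frob} and Lemma~\ref{lm-group}
show that the Galois group is $W$.

Letting $N$ grow, we obtain infinitely many such fields with pairwise disjoint
sets $\{q,\ell\}$. Each of them meets the compositum of the others in a field
unramified at every prime, that is, in $\Qq$. So they are linearly disjoint.
\end{proof}

\section*{Appendix A: from the Lie algebra to the group}

Let $K$ be one of the fields of Theorems~\ref{th-1}--\ref{th-3}, and let
$\iota\in W$ be a complex conjugation. Since $I_2$ vanishes at $X(m,b,n)$, we
have $\sum_\alpha\alpha(x)^2=0$. So the $\alpha(x)$ are neither all real nor all
purely imaginary, which means that $\iota\ne\pm1$. In particular $K$ is not
totally real. We now show that $K$ is the splitting field of $\det(T-\Ad g)$ for
some $g\in\Ee_8(\Zz)$.

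By Dirichlet's unit theorem, $\Qq\oplus(O_K^\times\otimes\Qq)$ is the
permutation representation of $W$ on $W/\langle\iota\rangle$. As $\iota\ne-1$,
it contains $\Lambda\otimes\Qq$. Clearing denominators and raising to a power to
remove roots of unity, we get an injective $W$-equivariant homomorphism
$t\colon\Lambda\to O_K^\times$. View $t$ as a point of the maximal torus. The
values $\chi_j(t)$ of the eight fundamental characters are algebraic integers
fixed by $W$, so they lie in $\Zz$.

Let $x_i(\cdot)$ be the simple root subgroups, let $w_i\in\Ee_8(\Zz)$ represent
the simple reflections, and put $g(u)=x_1(u_1)w_1\cdots x_8(u_8)w_8$.
Steinberg~\cite[Th.~7.9]{steinberg} proved that $u\mapsto(\chi_j(g(u)))_j$ is an
automorphism of affine $8$-space over every algebraically closed field. It is
therefore an automorphism over $\Zz$, and some $g=g(u)$ with $u\in\Zz^8$ has
semisimple part conjugate to $t$. Then
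\[
\det(T-\Ad g)=(T-1)^8\prod_{\alpha\in R}(T-t(\alpha)).
\]
The $t(\alpha)$ are distinct and $W$ permutes them faithfully, so they generate
$K$.

\section*{Appendix B: primality of $p$}

The following certificate, based on Pocklington's method, can be checked by
hand. We have $p-1=1144r$, where $1144=8\cdot11\cdot13$ and $r=4524790723$. Let
$v=3^{4r}$. Repeated squaring gives these residues:
\begin{center}
\begin{tabular}{c|c|c|c|c}
$j$ & $1$ & $11$ & $13$ & $143$\\
\hline
$v^j \bmod p$ & $836170489434$ & $958765085389$ & $965395497135$ & $-1$
\end{tabular}
\end{center}
Both $v^{11}+1$ and $v^{13}+1$ are prime to $p$. So $3^r$ has order $1144$
modulo each prime factor of $p$, and each such factor is $1$ modulo $1144$.
Since $p=2278125^2-7\cdot43904^2$, quadratic reciprocity shows that each of them
is also $1$, $2$ or $4$ modulo $7$.

Suppose that $p=(1144a+1)(1144b+1)$ with $1\le a\le b$, the first factor being
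prime. For $a<20$ the only candidates for this factor are $8009$, $13729$ and
$21737$, and none divides $p$. So $a\ge20$. From $r=1144ab+a+b$ we get
\[
a+b=739+1144s,\qquad ab=3955236-s,\qquad 0\le s\le172 .
\]
As $a+b$ is odd, $s$ is even. The residues of $p$ modulo $3$, $5$, $7$ are $2$,
$3$, $2$. With the condition modulo $7$ above, they force
\[
s\equiv0\pmod 3,\qquad s\equiv1,3\pmod5,\qquad s\equiv4,5\pmod7 .
\]
This leaves $s=18$, $96$, $138$, for which $(b-a)^2$ would be $439190689$,
$12208356409$, $25141628929$. None of these is a square, so $p$ is prime.

\end{document}
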